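\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\crit}{cr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dhom}{d_{\mathrm{Hom}}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

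\title{Persistent Curvature Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the intrinsic volumes, the curvature measures and the normal cycle of a possibly singular compact set $X\subset\R^d$ from any set at Hausdorff distance $\eps$. For intrinsic volumes, the error depends on the curvature of $X$ alone and is optimal up to a dimensional constant. The linear rate in $\eps$ extends to curvature measures tested against $C^{1,1}$ functions, and to the normal cycle tested against slightly smoother forms. It follows that, under a total curvature bound, the normal cycle is H\"older continuous for the homotopy distance, with the sharp exponent $1/2$ in the flat norm. We also give a polyhedral counterexample to a conjecture of Cohen-Steiner and Commaret on offsets of subanalytic sets.
\end{abstract}

\section{Introduction}

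A shape $X\subset\R^d$ is often known only through an approximation $Y$, such as a point cloud, with $d_H(X,Y)\le\eps$. We ask how accurately $Y$ determines the curvature of $X$. The question can be put at three levels. The \emph{intrinsic volumes} $V_0(X),\dots,V_d(X)$ are global numbers, which include the Euler characteristic, the boundary area and the volume. The \emph{curvature measures} $\Cm_i(X,\cdot)$ of Federer \cite{Fed59} describe how $V_i(X)$ is distributed in space. The \emph{normal cycle} $N_X$, a current generalizing the unit normal bundle, determines these measures together with their anisotropic and tensorial versions \cite{Fu94,RZ}.

We write $X^r$ for the closed $r$-offset of $X$, and we measure total curvature by
\[K(X)\coloneqq\Vol(X)+\mathbf M(N_X),\]
where $\mathbf M$ is the mass. When $X$ admits a normal bundle, $\mathbf M(N_X)=\Ha^{d-1}(\Nor(X))$.

\paragraph{Previous work}
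Persistent homology was combined with Crofton's formula in \cite{CSE,EP} to obtain linear rates for $V_1$. Cohen-Steiner and Commaret \cite{CSC24} treated all intrinsic volumes. Assuming $d_H(X,Y)\le\eps\le\frac14\reach_\mu(X)$, they estimate $V_i(X^{2\eps})$ with error $C_dK(X^{2\eps})\eps/\mu$. If moreover $X$ has positive reach, they prove
\begin{equation}\label{eq:CSC}
|V_i(X)-V_i(X^{2\eps})|\le C_d\bigl(K(X)+K(X^{2\eps})\bigr)\frac{\eps}{\mu}.
\end{equation}
Their error on $V_i(X)$ therefore involves $K(X^{2\eps})$, which varies with the noise level. They conjecture \eqref{eq:CSC} for subanalytic sets, and prove a version of it in which the curvature of $X$ is replaced by a lower limit over small offsets.

Less is known about local quantities. Curvature measures can be estimated at rate $\sqrt\eps$ against Lipschitz functions for sets with positive reach \cite{CCM}, and for offsets of fixed radius of sets with positive $\mu$-reach \cite{CCLT}. For convex bodies, Hug and Schneider \cite{HS} obtain the H\"older exponent $1/2$ for support measures and $1/(2d+1)$ for normal cycles. Recently, Cohen-Steiner and Commaret \cite{CSC26} proved that the normal cycle is continuous for the homotopy distance $\dhom$ under a mass bound. Their theorem rests on compactness and gives no rate, and they observe that the method of \cite{CSC24} does not seem to reach beyond intrinsic volumes.

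\paragraph{Contributions}
Our bounds involve the \emph{relaxed total curvature} $\Kb(X)$, which is the lower limit of $K(Z)$ as smooth domains $Z$ tend to $X$ for $\dhom$. It equals $K(X)$ when $X$ has positive reach, and it is finite for every compact subanalytic set. For $\alpha=k+\tau$ with $k$ an integer and $0<\tau\le1$, let $\|\cdot\|_\alpha$ be the $C^{k,\tau}$ norm. Thus $\|\cdot\|_1$ is the bounded Lipschitz norm and $\|\cdot\|_2$ is the $C^{1,1}$ norm.

\begin{theorem*}[Main Results]
Let $X,Y\subset\R^d$ be compact, with $\Kb(X)<\infty$ and $d_H(X,Y)\le\eps<\frac14\reach_\mu(X)$. Assume that $\rho\coloneqq5\eps/\mu\in(0,1]$. There are explicit estimators, built from $Y$, $\eps$ and $\rho$, such that
\begin{align}
|\widehat V_i-V_i(X)|&\le C_d\,\Kb(X)\,\frac\eps\mu,\label{eq:main1}\\
|\widehat\Cm_i(\phi)-\Cm_i(X,\phi)|&\le C_{d,\alpha}\,\Kb(X)\Bigl(\frac\eps\mu\Bigr)^{\alpha/2}\|\phi\|_\alpha&&(0<\alpha\le2),\label{eq:main2}\\
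|\widehat N(\omega)-N_X(\omega)|&\le C_{d,\alpha}\,\Kb(X)\Bigl(\frac\eps\mu\Bigr)^{\min(\alpha,2)/2}\|\omega\|_\alpha&&(0<\alpha\ne2),\label{eq:main3}
\end{align}
for all functions $\phi$ on $\R^d$ and all $(d-1)$-forms $\omega$ on $\R^{2d}$.

For $1\le i\le d-1$, no estimator improves on \eqref{eq:main1} by more than a dimensional constant. The exponents of $\eps$ in \eqref{eq:main2}, for $i\le d-2$, and in \eqref{eq:main3} are optimal, even for convex $X$.
\end{theorem*}

The offset $X^{2\eps}$ no longer appears, and positive reach is not needed. The bound on $V_i(X^{2\eps})$ from \cite{CSC24} also holds for our estimator, and for sets with cusps the $\mu$-reach condition can be replaced by a weaker one (Definition~\ref{def:retract}). The same estimates make the homotopy distance case of \cite{CSC26} quantitative. We write $\mathbf F$ for the flat norm.

\begin{theorem}[Stability of normal cycles]\label{thm:stab}
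Let $A,B\subset\R^d$ be compact, with $\delta\coloneqq\dhom(A,B)<1$ and $\Kb\coloneqq\Kb(A)+\Kb(B)<\infty$. Then
\[\mathbf F(N_A-N_B)\le C_d\,\Kb\,\sqrt\delta,\qquad|\Cm_i(A,\phi)-\Cm_i(B,\phi)|\le C_d\,\Kb\,\delta\,\|\phi\|_2,\]
and $|N_A(\omega)-N_B(\omega)|\le C_{d,\alpha}\Kb\,\delta^{\min(\alpha,2)/2}\|\omega\|_\alpha$ for $0<\alpha\neq2$. The exponent $1/2$ in the first bound is optimal.
\end{theorem}

It is natural to ask whether $\Kb$ can be replaced by $K$. It cannot, and the conjecture of \cite{CSC24} is false when $K$ is defined through the normal cycle.

\begin{theorem}[Failure of \eqref{eq:CSC} for polyhedra]\label{thm:counter}
There is $c>0$ with the following property. For arbitrarily small $\mu$, there are a compact polyhedron $X\subset\R^3$ with $\reach_\mu(X)=\infty$ and a number $\eps>0$ such that
\[|V_1(X)-V_1(X^{2\eps})|\ge\frac c\mu\bigl(K(X)+K(X^{2\eps})\bigr)\frac\eps\mu .\]
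The same inequality holds with $X^{2\eps}$ replaced on both sides by a box $P$ with $d_H(X,P)\le\eps$.
\end{theorem}

Two limitations should be noted. Unlike the estimator of \cite{CSC24}, ours take an upper bound on $\eps/\mu$ as an input; Section~\ref{sec:comp} explains what survives without it. Also, at $\alpha=2$ we prove \eqref{eq:main3} only up to a logarithmic factor.

The proofs start, as in \cite{CSC24,CL,CEH}, from the inclusion $Y^\eps\subset Y^{3\eps}$. We shift the level of the filtration along with the offset, so that the inclusion factors through $X$ itself. The main new ingredient is an exact formula expressing $N_X(\omega)$ as an average of signed sums of critical values. Its weights are band-limited, which lets us differentiate these sums without amplifying the noise.

\section*{Outline}
\begin{itemize}
\item Sections~\ref{sec:offsets} and~\ref{sec:normal} set up the regularity conditions and the relaxed total curvature.
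\item Section~\ref{sec:image} compares persistent Euler characteristics of $Y$ with Euler characteristics of a smooth model of $X$.
\item Section~\ref{sec:crofton} treats intrinsic volumes.
\item Section~\ref{sec:local} treats curvature measures and normal cycles, and proves Theorem~\ref{thm:stab}.
\item Section~\ref{sec:lower} contains the lower bounds and the counterexample.
\item Section~\ref{sec:comp} discusses computation and the remaining questions.
\end{itemize}
Throughout, $d\ge2$ and compact sets are nonempty. The positive constants $C,c$ depend only on $d$, and on $\alpha$ where it appears.

\section{Offsets and the homotopy distance}\label{sec:offsets}

Let $d_X$ be the distance function to $X$. For $\mu\in(0,1]$, the \emph{$\mu$-reach} of $X$ is the supremum of the $t$ such that, whenever $0<d_X(y)<t$, every convex combination of the unit vectors $(y-z)/|y-z|$, with $z$ a closest point to $y$ in $X$, has norm at least $\mu$.

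\begin{definition}[Homotopy distance \cite{CSC24,CSC26}]
For compact sets $A$ and $B$, $\dhom(A,B)$ is the infimum of the $\delta$ for which there are continuous maps $u:A\to B$ and $v:B\to A$ moving points by at most $\delta$, such that $vu$ and $uv$ are homotopic to the identities through maps moving points by at most $2\delta$.
\end{definition}

Composing maps and concatenating homotopies gives the triangle inequality.

\begin{definition}[Retractable sets]\label{def:retract}
Let $\eps,\rho>0$. A compact set $X$ is \emph{$(\eps,\rho)$-retractable} if there is a deformation retraction $(h_s)_{0\le s\le1}$ of $X^{4\eps}$ onto $X$ such that each $h_s$ maps $X^{2\eps}$ into itself and moves points by at most $\rho$.
\end{definition}

\begin{proposition}[Examples of retractable sets]\label{prop:retract}
Let $X$ be compact.
\begin{enumerate}
\item If $4\eps<\reach_\mu(X)$, then $X$ is $(\eps,5\eps/\mu)$-retractable. Moreover, $\dhom(X,X^r)\le r/\mu$ for $r<\reach_\mu(X)$.
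\item If $X$ is definable in an o-minimal structure, for instance subanalytic, then for every $\rho>0$ it is $(\eps,\rho)$-retractable for all small $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r<\reach_\mu(X)$ and $\mu'<\mu$, there is a deformation retraction of $X^r$ onto $X$ along which $d_X$ does not increase and whose trajectories have length at most $r/\mu'$; see \cite{Com} or \cite[Theorem 2.3]{CSC24}. This gives (1).

For (2), let $g\ge0$ be a continuous, proper, definable function with zero set $X$, such as $d_X$. A large ball has a triangulation in which $g$ is linear on each simplex \cite{Coste}. If $t$ is below the least positive value of $g$ at a vertex, the linear retraction of $\{g\le t\}$ onto the subcomplex $X$ decreases $g$. Its displacement tends to $0$ with $t$.
\end{proof}

\section{Normal cycles and relaxed total curvature}\label{sec:normal}

\subsection*{Smooth domains}
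A \emph{smooth domain} is a compact $d$-dimensional $C^\infty$ submanifold with boundary $Z\subset\R^d$. Let $n$ be its outer normal, $S=dn$ its shape operator and $\kappa_j$ its principal curvatures. The normal cycle $N_Z$ is integration over the graph of $n$, oriented as $\partial Z$. For $0\le i\le d-1$ we have $\Cm_i(Z,\phi)=N_Z(\phi\,\varphi_i)$ and $V_i(Z)=N_Z(\varphi_i)$. Here $\varphi_i$ is the Lipschitz--Killing form, whose coefficients are smooth functions of $n$ alone \cite{RZ}; we cut it off outside $|n|\le2$.

With $\Sigma_k$ the $k$-th elementary symmetric polynomial, put
\[M_k(Z)\coloneqq\int_{\partial Z}\Sigma_{d-1-k}(|\kappa_1|,\dots,|\kappa_{d-1}|)\,d\Ha^{d-1}\qquad(0\le k\le d-1).\]
Since $\mathbf M(N_Z)=\int_{\partial Z}\prod_j(1+\kappa_j^2)^{1/2}$, we have $M_k(Z)\le CK(Z)$.

A point $x\in Z$ is \emph{critical} for $f$ if it is interior and $\nabla f(x)=0$, or if $x\in\partial Z$ and $\nabla f(x)=-t\,n(x)$ with $t\ge0$. Its Hessian is $D^2f$ in the first case and $D^2f|_{T_x\partial Z}+tS$ in the second. It is \emph{non-degenerate} if this Hessian is invertible and, in the second case, $t>0$. We say that $f$ is \emph{Morse above $a_0$} if it is smooth near $Z\cap\{f>a_0\}$ and has finitely many critical points in that set, all non-degenerate. It is \emph{Morse} if this holds with $a_0=-\infty$.

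Let $\crit_Z(f,I)$ be the number of critical points with value in $I$, and let $\crit_Z(f)\coloneqq\crit_Z(f,\R)$. When $f$ is understood, we write $A_t\coloneqq A\cap\{f<t\}$ for any set $A$. Homology is singular, with coefficients in a field. If $f$ is Morse above $a_0$ and $a_0<a<b$, Morse theory (see for instance \cite{FuMorse}) gives
\begin{equation}\label{eq:morse}
\dim H_*(Z_b,Z_a)\le\crit_Z(f,[a,b)),\qquad\chi(Z_b,Z_a)=\sum_{\substack{x\text{ critical}\\ a\le f(x)<b}}(-1)^{\ind x}.
\end{equation}

\subsection*{Singular sets}

\begin{definition}[Relaxed total curvature]
For a compact set $A$, let $\Kb(A)$ be the infimum of $\liminf_mK(Z_m)$ over all sequences of smooth domains with $\dhom(Z_m,A)\to0$.
\end{definition}

The sets with $\Kb(A)<\infty$ belong to the class studied in \cite{CSC26}. We use the main result of that paper: if $\dhom(Z_m,A)\to0$ and $K(Z_m)$ is bounded, then $A$ has a normal cycle in the sense of Fu \cite{Fu94}, and $N_{Z_m}\to N_A$ weakly. Volumes converge as well. Indeed, $Z_m\subset A^{\delta_m}$ and $A\subset Z_m^{\delta_m}$ with $\delta_m\to0$, and $\Vol(Z^\delta)\le\Vol(Z)+C\delta K(Z)$ for smooth $Z$ and $\delta\le1$. We define $\Cm_i(A,\cdot)$ and $V_i(A)$ from $N_A$ as above, with $V_d=\Vol$. Lower semicontinuity of mass gives $K(A)\le\Kb(A)$.

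Following \cite{CSC24}, a set \emph{admits a normal bundle} if it has positive reach, or if it is a Lipschitz domain and the closure of its complement has positive reach. For $0<r<\reach_\mu(A)$ the offset $A^r$ is of the second kind, and its normal cone at $y$ is spanned by the vectors $y-z$, with $z$ closest to $y$ in $A$ \cite{CCLT,Com}.

\begin{proposition}[Bounds on $\Kb$]\label{prop:Kbar}
Let $A$ be compact.
\begin{enumerate}
\item If $A$ admits a normal bundle, then $\Kb(A)=K(A)$.
\item If $\reach_\mu(A)>0$, then $\Kb(A)\le\liminf_{r\to0}K(A^r)$.
\item If $A$ is definable in an o-minimal structure, then $\Kb(A)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By construction, $\Kb$ is lower semicontinuous for $\dhom$. First let $A$ be a $C^{1,1}$ domain. Write $\partial A$ as a graph over a smooth hypersurface, along the flow lines of a smooth transversal vector field, and mollify the graph function. The mollifications converge in $C^1$ and in every $W^{2,p}$ with $p<\infty$. The resulting smooth domains tend to $A$ for $\dhom$, and their total curvatures tend to $K(A)$.

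(1) If $A$ has positive reach, let $A(r)=A^r$. Otherwise, let $A(r)$ be the set of points at distance at least $r$ from the complement of $A$. For small $r$ this is a $C^{1,1}$ domain, whose normal bundle is the image of $\Nor(A)$ under $(x,n)\mapsto(x\pm rn,n)$. Hence $K(A(r))\to K(A)$. It remains to see that $\dhom(A(r),A)\to0$. In the first case this is Proposition~\ref{prop:retract}. In the second, a Lipschitz domain carries a smooth vector field along which the distance to the complement increases at a rate bounded below near the boundary. Its flow retracts $A$ onto $A(r)$ with displacement $O(r)$.

(2) This follows from (1) and Proposition~\ref{prop:retract}.

(3) Smooth approximation of definable sets is due to \cite{CSC26}; we give a short argument for $\dhom$. Write $A=g^{-1}(0)$ with $g\ge0$ definable, proper and $C^2$ \cite{DM}. For small $t>0$ the sets $\{g\le t\}$ are $C^2$ domains, and they tend to $A$ for $\dhom$ by the proof of Proposition~\ref{prop:retract}. Their normal bundles form a bounded definable family of $(d-1)$-dimensional sets, so they have bounded $\Ha^{d-1}$-measure.
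\end{proof}

\section{Image persistence with a shift}\label{sec:image}

In Sections~\ref{sec:image} to~\ref{sec:local} we assume that $X,Y,Z$ are compact and that
\begin{equation}\tag{H}\label{H}
X\text{ is $(\eps,\rho)$-retractable},\qquad d_H(X,Y)\le\eps,\qquad\dhom(X,Z)<\rho.
\end{equation}
The estimators depend on $Y,\eps,\rho$ only, and $Z$ is the set we compare them with. The Main Results are the case $Z=X$, by Proposition~\ref{prop:retract}. Under their hypotheses one may also take $Z=X^{2\eps}$.

\begin{definition}[Shifted persistent Euler characteristic]
For a $1$-Lipschitz function $f$ on $\R^d$ and $t\in\R$, let
\[r_j(f,t)\coloneqq\rank\Bigl(H_j\bigl((Y^\eps)_{t-2\rho}\bigr)\to H_j\bigl((Y^{3\eps})_{t+\rho}\bigr)\Bigr)\]
and $\widehat\chi(f,t)\coloneqq\sum_{j=0}^d(-1)^jr_j(f,t)$. For large $t$ the latter takes a value $\widehat\chi_\infty$ that does not depend on $f$.
\end{definition}

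\begin{lemma}[Measurability]
The ranks $r_j(f,t)$ are Borel functions of $(f,t)$, for the topology of locally uniform convergence on $f$.
\end{lemma}

\begin{proof}
Let $Q,Q'$ range over finite unions of closed dyadic cubes with $Q\subset\operatorname{int}Q'$. The map $H_j(Y^\eps\cap Q)\to H_j(Y^{3\eps}\cap Q')$ has finite rank $r(Q,Q')$, because a compact polyhedron fits between the two sets. Since singular chains have compact support,
\[r_j(f,t)=\sup_{Q\subset\{f<t-2\rho\}}\ \inf_{Q'\subset\{f<t+\rho\}}r(Q,Q').\]
There are countably many pairs $(Q,Q')$, and each inclusion is an open condition on $(f,t)$.
\end{proof}

\begin{lemma}[Sandwich lemma]\label{lem:sandwich}
We have
\[\rank\bigl(H_j(Z_{t-3\rho})\to H_j(Z_{t+3\rho})\bigr)\le r_j(f,t)\le\dim H_j(Z_t).\]
\end{lemma}

\begin{proof}
We have $X\subset Y^\eps\subset X^{2\eps}\subset Y^{3\eps}\subset X^{4\eps}$. Let $h_s$ be the deformation retraction, and let $u:X\to Z$ and $v:Z\to X$ witness $\dhom(X,Z)<\rho$. Each of $h_s,u,v$ raises $f$ by at most $\rho$. The composite
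\[(Y^\eps)_{t-2\rho}\xrightarrow{h_1}X_{t-\rho}\xrightarrow{u}Z_t\xrightarrow{v}X_{t+\rho}\subset(Y^{3\eps})_{t+\rho}\]
is homotopic to $h_1$ inside $X_{t+\rho}$. In turn, $h_1$ is homotopic to the inclusion inside $(X^{2\eps})_{t-\rho}$. This gives the upper bound. The composite
\[Z_{t-3\rho}\xrightarrow{v}X_{t-2\rho}\subset(Y^\eps)_{t-2\rho}\subset(Y^{3\eps})_{t+\rho}\xrightarrow{h_1}X_{t+2\rho}\xrightarrow{u}Z_{t+3\rho}\]
equals $uv$, which is homotopic to the inclusion. This gives the lower bound.
\end{proof}

\begin{corollary}[Errors occur only near critical values]\label{cor:pointwise}
Let $Z$ be a smooth domain. If $f$ is Morse above some $a_0<t-3\rho$ and $H_*(Z_t)$ is finite-dimensional, then
\[|\widehat\chi(f,t)-\chi(Z_t)|\le\crit_Z\bigl(f,[t-3\rho,t+3\rho)\bigr).\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sandwich}, the number $\dim H_j(Z_t)-r_j(f,t)$ is nonnegative. It is at most the dimension of the cokernel of $H_j(Z_{t-3\rho})\to H_j(Z_t)$ plus that of the kernel of $H_j(Z_t)\to H_j(Z_{t+3\rho})$. These are bounded by $\dim H_j(Z_t,Z_{t-3\rho})$ and $\dim H_{j+1}(Z_{t+3\rho},Z_t)$. Sum over $j$ and apply \eqref{eq:morse}.
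\end{proof}

\section{A persistent Crofton formula}\label{sec:crofton}

Let $dE$ be the invariant measure on affine $(d-i)$-planes, normalized so that Crofton's formula reads $V_i(Z)=\int\chi(Z\cap E)\,dE$.

\begin{definition}[Estimator of the intrinsic volumes]
We set $\widehat V_0\coloneqq\widehat\chi_\infty$ and, for $1\le i\le d$,
\[\widehat V_i\coloneqq\int\widehat\chi(d_E,4\rho)\,dE.\]
\end{definition}

Lemma~\ref{lem:sandwich} with $t$ large gives $\widehat V_0=\chi(Z)$. From now on $i\ge1$.

\begin{lemma}[Critical points near a random plane]\label{lem:planes}
Let $Z$ be a smooth domain. For almost every $E$ the function $d_E$ is Morse above $0$, and for all $r>0$,
\[\int\crit_Z(d_E,(0,r))\,dE\le C\sum_{j=1}^ir^jM_{i-j}(Z).\]
\end{lemma}

\begin{proof}
Consider the manifold of triples $(x,t,L)$, where $x\in\partial Z$, $t>0$, and $L$ is a linear $(d-i)$-plane in $n(x)^\perp$. Let $\Psi(x,t,L)=p+L$, where $p=x+tn(x)$. The critical points of $d_E$ outside $E$ correspond bijectively to the points of $\Psi^{-1}(E)$, and $t$ is the critical value.

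Choose a local orthonormal frame with $e_1,\dots,e_{d-i}$ spanning $L$ and $e_d=n$. Up to a constant factor, $dE$ is the product of the forms $\scal{de_a}{e_b}$ and $\scal{dp}{e_b}$ over $a\le d-i<b$ \cite[Chapter 12]{San}. The forms $\scal{de_a}{e_b}$ with $b<d$ give the invariant measure on the Grassmannian of planes $L\subset n^\perp$. The remaining forms are, with $b<d$,
\[\scal{de_a}{n}=-\scal{S\,dx}{e_a},\qquad\scal{dp}{e_b}=\scal{(I+tS)\,dx}{e_b},\qquad\scal{dp}{n}=dt.\]
Let $\Pi$ and $\Pi'$ be the orthogonal projections of $n^\perp$ onto $L$ and onto its complement. The Jacobian of $\Psi$ is then a constant multiple of
\[\bigl|\det\bigl(\Pi'+(\Pi+t\Pi')S\bigr)\bigr|=t^{i-1}\bigl|\det(t^{-1}\Pi'+S)\bigr|.\]
The matrix $t^{-1}\Pi'+S$ is the Hessian of $d_E$ at $x$, so Sard's theorem gives non-degeneracy for almost every $E$.

Expanding by rows, the determinant on the left is a sum of terms $t^k\times(\text{a minor of $S$ of order }d-i+k)$, with $0\le k\le i-1$. Such a minor is bounded by $\Sigma_{d-i+k}(|\kappa_1|,\dots,|\kappa_{d-1}|)$, whose integral is $M_{i-1-k}(Z)$. The area formula, applied on $0<t<r$, gives the inequality. In particular, almost every $d_E$ has finitely many critical points outside $E$.
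\end{proof}

\begin{theorem}[Convergence of intrinsic volumes]\label{thm:volumes}
Assume \eqref{H}. If $Z$ is a smooth domain, then
\[|\widehat V_i-V_i(Z)|\le C\sum_{j=1}^i\rho^jM_{i-j}(Z).\]
If $\rho\le1$ and $Z$ is any compact set with $\Kb(Z)<\infty$, then $|\widehat V_i-V_i(Z)|\le C\rho\,\Kb(Z)$.
\end{theorem}

\begin{proof}
Let $Z$ be smooth and $f=d_E$. Almost every $E$ is transversal to $\partial Z$, so that $Z_s$ deformation retracts onto $Z\cap E$ for small $s>0$. By \eqref{eq:morse}, $H_*(Z_{4\rho})$ is finite-dimensional and
\[|\chi(Z_{4\rho})-\chi(Z\cap E)|\le\crit_Z(d_E,(0,4\rho)).\]
Corollary~\ref{cor:pointwise} then gives $|\widehat\chi(d_E,4\rho)-\chi(Z\cap E)|\le2\crit_Z(d_E,(0,7\rho))$. Integrate over $E$ and apply Lemma~\ref{lem:planes}.

In general, take smooth $Z_m\to Z$ with $K(Z_m)\to\Kb(Z)$. They satisfy \eqref{H} for large $m$, and $V_i(Z_m)\to V_i(Z)$.
\end{proof}

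This proves \eqref{eq:main1}. The first bound is homogeneous under scaling, and the estimator has no counterpart of the radius $R$ of \cite{CSC24}. By Propositions~\ref{prop:retract} and~\ref{prop:Kbar}, $V_i(X)$ can be recovered to any accuracy for every compact definable $X$, even when all its $\mu$-reaches vanish.

\section{Persistent curvature measures}\label{sec:local}

Until Theorem~\ref{thm:local}, $Z$ is a smooth domain. For a Morse function $f$, let
\[\Eu_Z(f)\coloneqq\sum_{x\text{ critical}}(-1)^{\ind x}f(x)=\int_\R\bigl(\chi(Z)\mathbf 1_{t>0}-\chi(Z_t)\bigr)\,dt,\]
where the equality comes from \eqref{eq:morse}. This is an Euler integral of $f$ in the sense of \cite{BG}. If $f$ is also Lipschitz, put $\ell=1+\Lip(f)$ and
\[\widehat\Eu(f)\coloneqq\ell\int_\R\bigl(\widehat\chi_\infty\mathbf 1_{t>0}-\widehat\chi(f/\ell,t)\bigr)\,dt.\]
Integrating Corollary~\ref{cor:pointwise} over $t$ yields
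\begin{equation}\label{eq:Eerror}
|\widehat\Eu(f)-\Eu_Z(f)|\le6\rho\,(1+\Lip(f))\crit_Z(f).
\end{equation}

Replacing $f$ by $f+s\phi$ moves the critical value at $x$ with speed $\phi(x)$. The derivative of $\Eu_Z$ therefore detects where the critical points are. A finite difference with step $s$ would have an error of order $\rho/s+s$, hence $\sqrt\rho$ at best. We will see that, after a suitable averaging, the derivative can be computed exactly from steps of order one.

\subsection*{The conic normal bundle}
Let
\[L_Z\coloneqq(Z\times\{0\})\cup\{(x,tn(x)):x\in\partial Z,\ t\ge0\},\]
with points written $(x,\eta)$. We orient the first piece as $\R^d$ and the second as $[0,\infty)\times\partial Z$. Then $L_Z$ is a piecewise smooth oriented $d$-manifold without boundary. The form $\scal\eta{dx}$ vanishes on it, so its tangent planes are Lagrangian. Since $1+t^2\kappa^2\le(1+t)^2(1+\kappa^2)$,
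\begin{equation}\label{eq:mass}
\int_{L_Z}(1+|\eta|)^{-d-1}\,d\Ha^d\le K(Z).
\end{equation}

For a smooth Lipschitz function $f$, define $\Phi_f:L_Z\to\R^d$ by $\Phi_f(x,\eta)=\eta+\nabla f(x)$. The critical points of $f-\scal\xi\cdot$ correspond to the points of $\Phi_f^{-1}(\xi)$. In the coordinates $x$ and $(t,x)$ on the two pieces, the Jacobian determinant of $\Phi_f$ is the determinant of the Hessian. The map $\Phi_f$ is proper, and the image of $\partial Z\times\{0\}$ is negligible. By Sard's theorem, $f-\scal\xi\cdot$ is therefore Morse for almost every $\xi$, and the local degrees of $\Phi_f$ are the signs $(-1)^{\ind x}$.

Write $d\xi$ for the volume form of $\R^d$. For a function $b(x,\xi)$, set
\[T_q(b)\coloneqq\int_{L_Z}b(x,\Phi_q)\,\Phi_q^*d\xi .\]
For a function or form $b$ on $\R^d\times\R^d$ and $0<\lambda\le1$, set
\[[b]_\lambda\coloneqq\max\bigl\{\lambda^{|\gamma|+|\beta|}\|\partial_x^\gamma\partial_\xi^\beta b\|_\infty\ :\ |\gamma|\le2,\ |\gamma|+|\beta|\le4\bigr\}.\]
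At most two derivatives in $x$ occur here. This is what will give the case $\alpha=2$ of \eqref{eq:main2}.

\begin{lemma}[Reduction to scalar weights]\label{lem:reduction}
There are a finite family of smooth periodic functions $q$ and linear maps $\omega\mapsto b_q$, depending only on $d$, with the following property. For every smooth $(d-1)$-form $\omega$, the function $b_q$ is smooth, vanishes for $|\xi|\ge C$, and satisfies $[b_q]_\lambda\le C[\omega]_\lambda$ for $0<\lambda\le 1$. Moreover, $N_Z(\omega)=\sum_qT_q(b_q)$ for every smooth domain $Z$.
\end{lemma}

\begin{proof}
Fix $w\in C_c^\infty(1,2)$ with integral $1$, and let $\pi(x,\eta)=(x,\eta/|\eta|)$. The form $\Omega=w(|\eta|)\,d|\eta|\wedge\pi^*\omega$ satisfies $\int_{L_Z}\Omega=N_Z(\omega)$.

For a symmetric matrix $A$, let $\theta_A=\bigwedge_j(d\eta_j+\sum_kA_{jk}dx_k)$. Forms of this type are classical in the theory of Monge--Amp\`ere functions \cite{FuMA}. The form $\theta_A$ is the Euclidean dual of a $d$-vector spanning $\{(Av,v):v\in\R^d\}$, and such planes are dense among Lagrangian planes. So the $\theta_A$ span the dual of the space generated by Lagrangian $d$-vectors. Choose a basis $(\theta_{A_l})$ and project $\Omega$ orthogonally onto this span. On $L_Z$ this gives $\Omega=\sum_la_l(x,\eta)\theta_{A_l}$, with $a_l$ independent of $Z$.

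Take a finite, smooth, $\mathbb Z^d$-periodic partition of unity $(\pi_m)$, with $\pi_m$ supported in the balls of radius $1/8$ centered on a translate of $\mathbb Z^d$. For each pair $(l,m)$, choose a smooth periodic $q$ with $D^2q=A_l$ on these balls. There we have $\theta_{A_l}=\Phi_q^*d\xi$, so
\[b_q(x,\xi)\coloneqq\pi_m(x)\,a_l(x,\xi-\nabla q(x))\]
gives the identity. The changes of variables preserve $x$ and have bounded derivatives on the relevant supports, so the chain rule gives $[b_q]_\lambda\le C[\omega]_\lambda$.
\end{proof}

\subsection*{An exact formula}
Fix real, even Schwartz functions $g$ on $\R^d$ and $\psi$ on $\R$. We require that the Fourier transform of $g$ equal $1$ on the unit ball and vanish outside the ball of radius $2$, and that the Fourier transform of $\psi$ equal $1$ on $[-3,3]$. Then, for every polynomial $J$ and every $|\tau|\le2$,
\begin{equation}\label{eq:reproduce}
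\int_\R\psi(s)J(s)e^{i\tau s}\,ds=J(0).
\end{equation}
Let $g_\lambda(\xi)=\lambda^{-d}g(\xi/\lambda)$, and let $*$ denote convolution in the second variable.

\begin{proposition}[Representation by critical values]\label{prop:exact}
Let $q$ be one of the functions above, and let $0<\lambda\le1$ and $\Lambda>0$. Let $b$ be a smooth function such that, at every $(x,\zeta)$,
\[\max\bigl(|b|,\ \lambda^{-1}|\nabla_xb|,\ \|D_x^2b\|\bigr)\le\Lambda_\zeta\coloneqq\Lambda(1+|\zeta|)^{-d-2}.\]
For $(s,\zeta,\xi)\in\R\times\R^d\times\R^d$, define
\[f_{s,\zeta,\xi}(x)=q(x)+s\,\frac{b(x,\zeta)}{\Lambda_\zeta}-\scal\xi x,\qquad d\nu=-\Lambda_\zeta\,\psi'(s)\,g_\lambda(\xi-\zeta)\,ds\,d\zeta\,d\xi .\]
Then, for every smooth domain $Z$,
\begin{gather}
\int(1+|s|+|\xi|)\crit_Z(f_{s,\zeta,\xi})\,d|\nu|\le C\Lambda K(Z),\label{eq:count}\\
\int\Eu_Z(f_{s,\zeta,\xi})\,d\nu=T_q(g_\lambda*b).\label{eq:exact}
\end{gather}
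\end{proposition}

\begin{proof}
Fix $\zeta$. Write $\phi=b(\cdot,\zeta)/\Lambda_\zeta$ and $\Phi_s=\Phi_{q+s\phi}=\Phi_q+s\nabla\phi$. We have $|\phi|\le1$, $|\nabla\phi|\le\lambda$ and $\|D^2\phi\|\le1$. At each point of $L_Z$, write $\Phi_s^*d\xi=J(s)\,d\Ha^d$. Then $J$ is a polynomial in $s$, and $|J(s)|\le C(1+|s|)^d$.

\emph{Proof of \eqref{eq:count}.} Since $g$ decays rapidly and $|\Phi_s-\Phi_q|\le\lambda|s|$,
\begin{equation}\label{eq:decay}
(1+|s|+|\Phi_s|)\,|g_\lambda(\Phi_s-\zeta)|\le\frac{C(1+|s|)^{2d+3}(1+|\zeta|)}{\lambda^d\,(1+|\Phi_q-\zeta|/\lambda)^{2d+2}} .
\end{equation}
The area formula turns the integral over $\xi$ into an integral over $L_Z$. After integrating in $s$ against $|\psi'|$, the left side of \eqref{eq:count} is at most
\[C\Lambda\int_{L_Z}\int_{\R^d}\frac{(1+|\zeta|)^{-d-1}}{\lambda^d\,(1+|\Phi_q-\zeta|/\lambda)^{2d+2}}\,d\zeta\,d\Ha^d .\]
We have $1+|\Phi_q|\le(1+|\zeta|)(1+|\Phi_q-\zeta|/\lambda)$, so the inner integral is at most $C(1+|\Phi_q|)^{-d-1}\le C(1+|\eta|)^{-d-1}$. Now \eqref{eq:count} follows from \eqref{eq:mass}.

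\emph{Proof of \eqref{eq:exact}.} On $Z$, the function $|f_{s,\zeta,\xi}|$ is bounded by $1+|s|+|\xi|$ times a constant depending on $Z$. The integral therefore converges absolutely by \eqref{eq:count}. Keep $\zeta$ fixed and let $\Theta=g_\lambda(\xi-\zeta)\,d\xi$. By the oriented area formula,
\[F(s)\coloneqq\int\Eu_Z(f_{s,\zeta,\xi})\,g_\lambda(\xi-\zeta)\,d\xi=\int_{L_Z}u\,\Phi_s^*\Theta,\qquad u=q+s\phi-\scal{\Phi_s}{x}.\]
Regard $u$ and $\Phi=\Phi_s$ as maps on $\R\times L_Z$. Since $\scal\eta{dx}=0$ there, we have $du=\phi\,ds-\scal x{d\Phi}$. As $\Theta$ has top degree, $d(u\,\Phi^*\Theta)=\phi\,ds\wedge\Phi^*\Theta$. These forms decay rapidly as $|\eta|\to\infty$, so Stokes' theorem on $[0,s]\times L_Z$ gives
\[F'(s)=\int_{L_Z}\phi\,\Phi_s^*\Theta=\int_{L_Z}\phi(x)\,g_\lambda\bigl(\Phi_q-\zeta+s\nabla\phi(x)\bigr)\,J(s)\,d\Ha^d.\]

The spectrum of $g_\lambda$ lies in the ball of radius $2/\lambda$, and $|\nabla\phi|\le\lambda$. By Fourier inversion, $s\mapsto g_\lambda(\Phi_q-\zeta+s\nabla\phi(x))$ is thus the integral of $e^{i\tau s}$ against a finite measure on $|\tau|\le2$. Hence \eqref{eq:reproduce} applies at every point of $L_Z$. The bound \eqref{eq:decay} justifies Fubini's theorem and shows that $F$ grows polynomially. We obtain
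\[-\int\psi'F\,ds=\int\psi F'\,ds=F'(0)=\int_{L_Z}\phi(x)\,g_\lambda(\Phi_q-\zeta)\,\Phi_q^*d\xi .\]
Multiplying by $\Lambda_\zeta$ and integrating over $\zeta$ gives \eqref{eq:exact}.
\end{proof}

The functions $f_{s,\zeta,\xi}$ and the measure $\nu$ do not depend on $Z$, and $\Lip(f_{s,\zeta,\xi})\le C(1+|s|+|\xi|)$. Replacing $\Eu_Z$ by $\widehat\Eu$ therefore gives an estimator. By \eqref{eq:Eerror} and \eqref{eq:count}, it satisfies
\begin{equation}\label{eq:onefreq}
\Bigl|\int\widehat\Eu(f_{s,\zeta,\xi})\,d\nu-T_q(g_\lambda*b)\Bigr|\le C\rho\,\Lambda K(Z).
\end{equation}

\begin{proposition}[Estimate at one scale]\label{prop:scale}
Let $0<\lambda\le1$, and let $\omega$ be a smooth form with $[\omega]_\lambda<\infty$. There is a number $\widehat N_\lambda(\omega)$, built from $\omega,\lambda,Y,\eps,\rho$, such that every smooth domain $Z$ as in \eqref{H} satisfies
\[|\widehat N_\lambda(\omega)-N_Z(\omega)|\le C\rho\,\lambda^{-2}[\omega]_\lambda K(Z).\]
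\end{proposition}

\begin{proof}
Fix $q$ and let $b=b_q$ be given by Lemma~\ref{lem:reduction}. Put $\lambda_k=2^{-k}\lambda$ and
\[b^{(0)}=g_{\lambda_0}*b,\qquad b^{(k)}=g_{\lambda_k}*b-g_{\lambda_{k-1}}*b\quad(k\ge1).\]
The spectrum of $b^{(k)}$ in $\xi$ lies in the ball of radius $1/\lambda_{k+1}$, so $b^{(k)}=g_{\lambda_{k+1}}*b^{(k)}$.

The kernel $g$ has integral $1$, vanishing first moments and rapid decay, and $b$ vanishes for $|\xi|\ge C$. Taylor's formula in $\xi$ therefore gives, for $|\gamma|\le2$,
\[|\partial_x^\gamma(g_{\lambda_k}*b-b)|\le C\lambda_k^2\,\|\partial_x^\gamma D_\xi^2b\|_\infty(1+|\xi|)^{-d-2}.\]
Consequently, for all $k\ge0$,
\[|\partial_x^\gamma b^{(k)}|\le C4^{-k}\lambda^{-|\gamma|}[\omega]_\lambda(1+|\xi|)^{-d-2}.\]
So $b^{(k)}$ satisfies the hypothesis of Proposition~\ref{prop:exact} at scale $\lambda_{k+1}$, with $\Lambda=C2^{-k}\lambda^{-2}[\omega]_\lambda$. By \eqref{eq:mass}, we also have $T_q(b)=\sum_kT_q(b^{(k)})$. Define $\widehat N_\lambda(\omega)$ as the sum over $q$ and $k$ of the estimators in \eqref{eq:onefreq}. Their errors form a geometric series.
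\end{proof}

\subsection*{Rates of convergence}

\begin{theorem}[Convergence of curvature measures and normal cycles]\label{thm:local}
Assume \eqref{H}, with $\rho\le1$ and $\Kb(Z)<\infty$. There are estimators, built from $Y,\eps,\rho$ and the test function or form, with the following errors.
\begin{enumerate}
\item For $0<\alpha\le2$, $\ |\widehat\Cm_i(\phi)-\Cm_i(Z,\phi)|\le C\rho^{\alpha/2}\Kb(Z)\|\phi\|_\alpha$.
\item For $0<\alpha\ne2$, $\ |\widehat N(\omega)-N_Z(\omega)|\le C\rho^{\min(\alpha,2)/2}\Kb(Z)\|\omega\|_\alpha$. For $\alpha=2$ the bound holds with an additional factor $\log(2/\rho)$.
\item If $\omega$ is smooth and compactly supported, with $\|\omega\|_\infty\le1$ and $\|d\omega\|_\infty\le1$, then $|\widehat N'(\omega)-N_Z(\omega)|\le C\sqrt\rho\,\Kb(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Theorem~\ref{thm:volumes}, it suffices to treat smooth $Z$, with $K(Z)$ in place of $\Kb(Z)$. Indeed, weak convergence with bounded masses and supports implies convergence against continuous forms.

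(1) Let $\phi_\sigma$ be the mollification of $\phi$ by an even kernel at scale $\sigma=\sqrt\rho$. Then $\|\phi-\phi_\sigma\|_\infty\le C\sigma^\alpha\|\phi\|_\alpha$. Since $[\cdot]_1$ involves at most two derivatives in $x$, we also have $[\phi_\sigma\varphi_i]_1\le C\sigma^{\alpha-2}\|\phi\|_\alpha$. The estimator $\widehat\Cm_i(\phi)\coloneqq\widehat N_1(\phi_\sigma\varphi_i)$ thus has error at most $C(\rho\sigma^{\alpha-2}+\sigma^\alpha)K(Z)\|\phi\|_\alpha$.

(2) Let $\omega=\sum_{k\ge0}\omega_k$ be a Littlewood--Paley decomposition on $\R^{2d}$. The standard bounds $\|D^j\omega_k\|_\infty\le C2^{k(j-\alpha)}\|\omega\|_\alpha$, for $j\le4$, give $[\omega_k]_{2^{-k}}\le C2^{-k\alpha}\|\omega\|_\alpha$. Set
\[\widehat N(\omega)\coloneqq\sum_{k\,:\,4^k\rho\le1}\widehat N_{2^{-k}}(\omega_k).\]
Apply Proposition~\ref{prop:scale} to these terms, and the bound $|N_Z(\omega_k)|\le CK(Z)\|\omega_k\|_\infty$ to the others. The error is at most
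\[CK(Z)\|\omega\|_\alpha\sum_{k\ge0}2^{-k\alpha}\min(4^k\rho,1),\]
and the sum has the stated order.

(3) Let $\omega_0'=\omega_0$ and, for $k\ge1$, let $\omega_k'=d^*(dd^*+d^*d)^{-1}d\omega_k$. The inverse is defined because the spectrum of $\omega_k$ lies in an annulus of radius comparable to $2^k$. The difference $\omega_k-\omega_k'$ is exact, so $N_Z(\omega_k)=N_Z(\omega'_k)$. For $k\ge1$, the form $\omega'_k$ is the convolution of $d\omega$ with a kernel whose $j$-th derivatives have $L^1$ norm at most $C2^{k(j-1)}$. Hence $[\omega_k']_{2^{-k}}\le C2^{-k}$ for all $k\ge0$. Define $\widehat N'$ as in (2), using the $\omega_k'$, and take $\alpha=1$ in the last sum.
\end{proof}

Taking $Z=X$ proves \eqref{eq:main2} and \eqref{eq:main3}.

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:stab}]
Fix $\rho\in(\delta,1]$ and a smooth domain $X$ with $\dhom(X,A)<\rho-\delta$. For small $\eps$, the set $X$ is $(\eps,\rho)$-retractable. With $Y=X$, condition \eqref{H} holds both for $Z=A$ and for $Z=B$. Apply Theorem~\ref{thm:local} twice, use the triangle inequality, and let $\rho\to\delta$. For the first bound, recall that $\mathbf F(T)$ is the supremum of $T(\omega)$ over the forms in part (3).
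\end{proof}

\section{Lower bounds and a counterexample}\label{sec:lower}

Most of our examples are convex polytopes with thin pockets removed. Let $P$ be a full-dimensional convex polytope, and let $F$ be a facet of $P$. Let $W$ be a polytope of the same dimension as $F$, contained in its relative interior, and let $v\in P\setminus F$. Let $\Delta$ be the convex hull of $v$ and $W$, and let $U$ be the open cone spanned by $\operatorname{relint}W-v$. The \emph{pocket} with apex $v$ and window $W$ is
\[T\coloneqq P\cap(v+U)=\operatorname{int}\Delta\cup\operatorname{relint}W.\]
We write $p(y)$ for the closest point to $y$ in $P$.

\begin{lemma}[Pockets]\label{lem:pocket}
If $p(y)\in T$, then every closest point $z$ to $y$ in $P\setminus T$ lies in $\Delta\setminus T$ and satisfies $\scal{y-z}{u}\ge0$ for all $u\in U$.

Consequently, consider finitely many pockets $T_k$ with $\Delta_j\cap T_k=\emptyset$ for $j\ne k$. If each $U_k$ contains an open ball of radius $\mu$ centered at a unit vector, then $P\setminus\bigcup_kT_k$ has infinite $\mu$-reach.
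\end{lemma}

\begin{proof}
The distance to $y$ increases strictly along the segment from $p(y)$ to $z$. The first point of this segment outside $T$ lies in $\Delta\setminus T$, so it must be $z$.

Suppose that $z=v$. Then $\scal{y-v}{w-v}\le0$ for all $w$ in the relative boundary of $W$, hence for all $w\in\Delta$. So $v$ is the closest point to $y$ in $\Delta$, which contradicts $p(y)\in T$. Thus $z\neq v$, and $z$ is interior to $P$ or to $F$. For $u\in U$ and small $s>0$, the point $z-su$ then lies in $P$. It is not in $v+U$, since $z$ is not. Minimality of $z$ gives $\scal{y-z}{u}\ge0$.

Now let $X=P\setminus\bigcup_kT_k$ and $y\notin X$. If $p(y)\in X$, the closest point to $y$ in $X$ is unique. If $p(y)\in T_k$, the closest points in $X$ are those in $P\setminus T_k$, because $\Delta_k\setminus T_k\subset X$. All the vectors $(y-z)/|y-z|$ then have inner product at least $\mu$ with the center of the ball in $U_k$.
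\end{proof}

If $d_H(X,X')\le\eps$, then $Y=X$ is valid data for both sets. The next proposition therefore proves the optimality statements of the introduction.

\begin{proposition}[Lower bounds]
\leavevmode
\begin{enumerate}
\item Let $1\le i\le d-1$, $0<\mu\le1$, $0<\eps\le c\mu$, and let $m\ge1$ be an integer. There are compact sets $X,X'$ with $\mu$-reach at least $1$ and $\Kb\le Cm$ such that $d_H(X,X')\le\eps$ and $|V_i(X)-V_i(X')|\ge cm\eps/\mu$.
\item Let $\alpha>0$ and $0<\eps\le c$. There are convex bodies $B,B'$ with $K\le C$, at Hausdorff and homotopy distance at most $\eps$, and a function $\phi$ with $\|\phi\|_\alpha\le1$, such that $|\Cm_i(B,\phi)-\Cm_i(B',\phi)|\ge c\eps^{\alpha/2}$ for all $i\le d-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By taking $m$ distant copies, we may assume $m=1$. For $\mu>1/2$, use cubes of sides $1$ and $1+\eps/\sqrt d$.

For $\mu\le1/2$, let $A=[0,1]^2$, and obtain $A'$ by removing an isosceles pocket with a window of length $2\eps$ and sides of length $\eps/\mu$. Then $\reach_\mu(A')=\infty$ by Lemma~\ref{lem:pocket}. Moreover,
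\[V_0(A')=V_0(A),\quad V_1(A')-V_1(A)=\frac\eps\mu-\eps,\quad|V_2(A')-V_2(A)|\le\frac{\eps^2}\mu.\]
Let $X$ and $X'$ be the products of $A$ and $A'$ with $[0,1]^{d-2}$. Taking a product with a convex set does not decrease the $\mu$-reach. The product formula for intrinsic volumes gives
\[V_i(X')-V_i(X)\ge\binom{d-2}{i-1}\frac\eps{2\mu}-C\frac{\eps^2}\mu .\]
The normal bundles of the offsets of $X$ and $X'$ of radius at most $1$ belong to a fixed bounded semi-algebraic family. Hence $\Kb\le C$ by Proposition~\ref{prop:Kbar}.

(2) Let $B$ be the unit ball. Choose at least $c\eps^{-(d-1)/2}$ points $p_j\in\partial B$ at mutual distances greater than $4\sqrt\eps$, and let
\[B'=\{x\in B:\scal x{p_j}\le1-\eps\text{ for all }j\}.\]
Then $d_H(B,B')\le\eps$, and the closest point projections show that $\dhom(B,B')\le\eps$. Let $\phi(x)=c\eps^{\alpha/2}\sum_j\phi_0((x-p_j)/\sqrt\eps)$, where $\phi_0\ge0$ is a fixed bump function supported in the unit ball, with $\phi_0(0)=1$. The boundary of $B'$ is flat on the support of $\phi$, so $\Cm_i(B',\phi)=0$. On the other hand, $\Cm_i(B,\phi)\ge c\eps^{\alpha/2}$.
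\end{proof}

For $\alpha=1$, the form $\phi\varphi_0$ and its differential are bounded, so $\mathbf F(N_B-N_{B'})\ge c\sqrt\eps$. For $\alpha>2$, the linear rate in \eqref{eq:main3} is optimal by part (1), applied with $\mu=1$.

We turn to the counterexample. It is a long thin box with a chain of pockets, arranged so that each pocket starts at the very point where the previous one opens to the outside. The two topological events at that point cancel in the normal cycle.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $A\subset\R^3$ be a polyhedron or a set admitting a normal bundle. For almost every $\xi\in\Sph^2$, the slice of $N_A$ at $n=\xi$ is a finite integer combination of Dirac masses $\iota_A(\xi)=\sum_x\iota_A(x,\xi)\delta_x$. Put $G(A)=\int_{\Sph^2}\sum_x|\iota_A(x,\xi)|\,d\xi$. We have
\begin{equation}\label{eq:mink}
V_1(A)=\frac1\pi\int_{\Sph^2}\sum_x\iota_A(x,\xi)\scal x\xi\,d\xi,\qquad\lim_{\sigma\to0}K(\sigma A)=G(A).
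\end{equation}
The first identity is Minkowski's formula. The second follows from the area formula, as $N_{\sigma A}$ is the image of $N_A$ under $(x,n)\mapsto(\sigma x,n)$.

\emph{The polyhedron.} Let $m$ be a large integer, $\theta=1/m$ and $s_k=(-1)^k$. Set
\begin{gather*}
P=[-\theta,\theta]\times[-2\theta,2\theta]\times[0,m+2],\qquad v_k=(s_k\theta,\,0,\,k),\\
w_k=(-s_k\theta,\,s_k\theta,\,k+\tfrac43),\qquad w_k'=(-s_k\theta,\,s_k\theta,\,k+\tfrac53).
\end{gather*}
For $1\le k\le m$, let $T_k$ be the pocket with apex $v_k$ whose window $W_k$ is the triangle $v_{k+1}w_kw_k'$. The tetrahedron $\Delta_k$ lies in $\{s_kx_2\ge0\}$ and meets $\{x_2=0\}$ only along $[v_k,v_{k+1}]$. Its heights fill $[k,k+\frac53]$. So consecutive tetrahedra meet only at $v_{k+1}$, and the others are disjoint.

Let $X=P\setminus\bigcup_kT_k$. Each cone $U_k$ is the image of one of two fixed cones under $\operatorname{diag}(\theta,\theta,1)$. Lemma~\ref{lem:pocket} therefore gives $\reach_\mu(X)=\infty$ for $\mu=c_0\theta$, with $c_0$ an absolute constant. The facets $x_2=\pm2\theta$ lie in $X$, so $d_H(X,P)\le\eps\coloneqq2\theta$. Note also that every edge of $\Delta_k$ makes an angle at most $C\theta$ with the vertical axis.

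\emph{Its normal cycle.} A convex polytope contributes to $\iota(\xi)$ a unit mass at the vertex maximizing $\scal\cdot\xi$. By additivity, the relative interior of a $j$-dimensional polytope contributes $(-1)^j$ at the minimizing vertex. Hence
\[\iota_X(\xi)=\delta_{\operatorname{argmax}P}+\sum_{k=1}^m\bigl(\delta_{\operatorname{argmin}\Delta_k}-\delta_{\operatorname{argmin}W_k}\bigr).\]
If $\xi_3<-C\theta$, both minima are attained at $w_k'$ and the sum vanishes. If $\xi_3>C\theta$, the sum telescopes to $\delta_{v_1}-\delta_{v_{m+1}}$. On the remaining band, which has area at most $C\theta$, there are at most $2m+1$ terms. Thus $G(X)\le C$.

By \eqref{eq:mink}, $V_1(X)=V_1(P)-\sum_k(V_1(\Delta_k)-V_1(W_k))$. The convex sets $P$, $\Delta_k$ and $W_k$ are within $C\theta$ of segments of lengths $m+2$, $\frac53$ and $\frac23$. Therefore $|V_1(X)|\le C$, whereas $V_1(P)\ge m$.

\emph{Its offset.} Let $r=2\eps=4\theta$. A point $y\in\partial X^r$ satisfies $d_P(y)\ge r/2$. Where $p(y)$ is outside the windows, $X^r$ coincides locally with $P^r$. Over the windows, the normal of $P^r$ is $\pm e_1$. For almost every $\xi$, the slices $\iota_{X^r}(\xi)$ and $\iota_{P^r}(\xi)$ thus differ only by masses $\pm1$ coming from the sets
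\[\mathcal D_k=\{(y,n)\in\Nor(X^r):p(y)\in T_k\}.\]

We claim that $|n_3|\le C\theta$ on $\mathcal D_k$. Let $z$ be a closest point to $y$ in $X$, so that $z\in\Delta_k\setminus T_k$. Lemma~\ref{lem:pocket} gives $(y-z)_3\ge-C\theta r$. For the opposite bound, note that $P\setminus T_k$ contains a segment leaving $z$ upwards at an angle at most $C\theta$ from the vertical. If $z=w_k'$, take a vertical segment. Otherwise, $z$ lies on a lateral face of $\Delta_k$ of which it is not the highest vertex, and we take the segment to that vertex. Minimality of $z$ gives $(y-z)_3\le C\theta r$. Finally, the component of $y-z$ along the outer normal of the window is at least $d_P(y)\ge r/2$. As $n$ is a nonnegative combination of such vectors $y-z$, the claim follows.

Up to isometry, the sets $\mathcal D_k$ form a semi-algebraic family of dimension at most $2$, indexed by $\theta$. Almost every $\xi$ therefore has at most $C$ preimages in each of them. Together they contribute at most $Cm\theta=C$ to $G(X^r)$. On $\mathcal D_k$ we also have $|\scal yn|\le C\theta+C(m+3)\theta\le C$. By \eqref{eq:mink},
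\[G(X^r)\le C,\qquad V_1(X^r)\ge V_1(P^r)-C\ge m-C.\]

\emph{Conclusion.} Dilate $X$, $P$ and $\eps$ by a factor $\sigma$, which leaves $\mu$ unchanged. For small $\sigma$, the values of $K$ on $X$, $X^{2\eps}$ and $P$ are at most $C$, and $\eps/\mu=2\sigma/c_0$. The differences $V_1(X^{2\eps})-V_1(X)$ and $V_1(P)-V_1(X)$ are at least $\sigma(m-C)$. Since $m=c_0/\mu$, the theorem follows.
\end{proof}

\begin{remark}[Readings of the conjecture]
The paper \cite{CSC24} does not specify $\Nor(X)$ for subanalytic $X$. For a polyhedron, the support of $N_X$ has measure at most $\mathbf M(N_X)$, so the conjecture also fails if $\Nor(X)$ denotes this support. With $\Kb$ in place of $K$, inequality \eqref{eq:CSC} does hold when $\eps<\frac14\reach_\mu(X)$ and $5\eps\le\mu$: apply Theorem~\ref{thm:volumes} with $Y=X$ to $Z=X$ and to $Z=X^{2\eps}$. This is close to the lower limit version in \cite{CSC24}.
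\end{remark}

\section{Computing the estimators}\label{sec:comp}

When $Y$ is finite, the sets defining $\widehat\chi(d_E,4\rho)$ are finite unions of convex sets, so the ranks can be computed on their nerves. One can then approximate $\widehat V_i$ by sampling planes $E$ at random. The local estimators are also integrals of ranks, but we have not studied their cost.

The map $\omega\mapsto\widehat N(\omega)$ need not be linear. A current can be obtained by a non-constructive selection. Among the $(\eps,\rho)$-retractable sets within Hausdorff distance $\eps$ of $Y$, choose $X'$ minimizing $\Kb$ up to a factor $2$. This is possible because $\Kb\ge\Ha^{d-1}(\Sph^{d-1})$. Applying Theorem~\ref{thm:local} to $X$ and to $X'$ with the same data gives $\mathbf F(N_{X'}-N_X)\le C\sqrt\rho\,\Kb(X)$.

Selection also handles an unknown $\rho$. Choose an admissible pair $(X',\rho')$ minimizing $\rho'/\eps+\Kb(X')$ up to a factor $2$, and let $\Lambda=\rho/\eps+\Kb(X)$. Both $X$ and $X'$ are $(\eps,2\eps\Lambda)$-retractable, and $\Kb(X')\le2\Lambda$. Theorem~\ref{thm:volumes} then gives $|V_i(X')-V_i(X)|\le C\Lambda^2\eps$ whenever $2\eps\Lambda\le1$. The rate remains linear, with a worse constant.

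We leave two questions open. The first is whether the logarithm in Theorem~\ref{thm:local}(2) is necessary at $\alpha=2$. The second is whether \eqref{eq:CSC} holds for subanalytic sets with a constant depending on $\mu$ in an arbitrary way. By Theorem~\ref{thm:counter}, the factor $1/\mu$ would have to become at least $c/\mu^2$.

\end{document}
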